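\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vZ}{\mathbf{Z}}
\newcommand{\vG}{\mathbf{G}}
\newcommand{\vF}{\mathbf{F}}
\newcommand{\vR}{\mathbf{R}}
\newcommand{\vQ}{\mathbf{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Rotating Shallow Water System]{A Short Proof of Global Existence and Scattering for the Two Dimensional Inviscid Rotating Shallow Water System}
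\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Rotating Shallow Water system; Klein-Gordon equations; global existence; normal forms; modified energy.}
\subjclass[2020]{35L45 (Primary) 35L60, 35Q35 (Secondary)}

\begin{abstract}
We give a short proof of a theorem of Cheng and Xie: small solutions of the two dimensional inviscid Rotating Shallow Water system with zero relative vorticity are global and approach a free Klein-Gordon wave at the rate $(1+t)^{-1}$. We work on the first order system and propagate two unweighted Sobolev norms, based on $L^2$ and $L^6$. One bilinear operator removes both the quadratic terms of the equation and the cubic terms of the energy identity. The proof needs no vector fields, weighted estimates, dyadic decompositions or paradifferential calculus.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The Rotating Shallow Water (RSW) system describes a thin layer of inviscid fluid moving under gravity and the Coriolis force (\cite{Pedlosky}). Normalize the physical constants to one, and let $1+\rho$ be the height and $\vu=(u_1,u_2)$ the velocity of the layer. The equations on $\R^2$ are
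\begin{align}
\label{rho}\pa_t\rho+\dv(\rho\vu)+\dv\vu&=0,\\
\label{u}\pa_t\vu+\vu\cdot\nabla\vu+\nabla\rho+\vu^\perp&=0,
\end{align}
where $\vu^\perp=(-u_2,u_1)$. We prescribe $(\rho_0,\vu_0)$ at $t=0$. By a classical solution we mean a $C^1$ solution with positive height.

Write $\curl\vu=\pa_1u_2-\pa_2u_1$. Subtracting \eqref{rho} from the curl of \eqref{u} shows that the relative vorticity $\theta=\curl\vu-\rho$ obeys
\begin{equation}\label{theta}
\pa_t\theta+\dv(\theta\vu)=0 .
\end{equation}
So $\theta$ vanishes at all times if it vanishes initially.

We use the notation $\jb{x}=(1+|x|^2)^{1/2}$, $\Lambda=(1-\Delta)^{1/2}$ and
\[
\|v\|_{H^{l,s}}=\|\jb{x}^s\Lambda^lv\|_{L^2},\qquad H^l=H^{l,0},\qquad
\|v\|_{l,p}=\sum_{|\alpha|\le l}\|\pa^\alpha v\|_{L^p}.
\]
Multi-indices refer to space derivatives only. Constants implied by $\ls$ and $O(\cdot)$ may depend on regularity and integrability indices, but not on time.

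\begin{theorem}[Cheng and Xie {\cite[Theorem 1.1]{CX}}]\label{main}
There is an absolute constant $\delta_0>0$ with the following property. Let $k\ge52$, and suppose that
\[
\rho_0=\curl\vu_0,\qquad \|\vu_0\|_{H^{k+2,k}}=\delta<\delta_0 .
\]
Then \eqref{rho}, \eqref{u} has a unique global classical solution. Furthermore, there are $\vu_0^+\in H^{k-15}$ and $\vu_1^+\in H^{k-16}$ such that $\vu^+(t)=\cos(t\Lambda)\vu_0^++\Lambda^{-1}\sin(t\Lambda)\vu_1^+$ satisfies
\[
\|\vu(t)-\vu^+(t)\|_{H^{k-15}}+\|\pa_t\vu(t)-\pa_t\vu^+(t)\|_{H^{k-16}}\le C_k(1+t)^{-1},\qquad t\ge0 .
\]
\end{theorem}

We deduce this from Theorems \ref{global} and \ref{asym} below, which give somewhat more. The weight is used only to make $\Lambda^{k+2}\vu_0$ small in $L^{6/5}$, the condition $k\ge35$ is enough, and the highest Sobolev norm of the solution stays bounded.

Theorem \ref{main} belongs to the theory of quadratic Klein-Gordon equations. In three dimensions, small data global existence is due to Klainerman \cite{Klainerman}, by vector fields, and to Shatah \cite{Shatah}, by normal forms. For two dimensions see Simon and Taflin \cite{ST}, Ozawa, Tsutaya and Tsutsumi \cite{OTT}, and Delort, Fang and Xue \cite{DFX}. Cheng and Xie follow \cite{OTT}. They derive a second order symmetric system, commute both it and Shatah's normal form with the Lorentz vector fields, and apply Georgiev's weighted decay estimate \cite{Georgiev}. The shortest argument of this type known to us is that of Katayama, Ozawa and Sunagawa \cite{KOS}, written for resonant masses. It uses an algebraic normal form going back to Kosecki \cite{Kosecki}, and it still rests on the vector fields and on Georgiev's estimate. For the related Euler-Poisson system, Ionescu and Pausader \cite{IP} and Li and Wu \cite{LW} estimate weighted norms of the profile instead.

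The weights are there for one reason. The usual energy inequality involves the time integral of a $W^{1,\infty}$ norm, so it calls for the exact pointwise decay $(1+t)^{-1}$, with not even a logarithm to spare. We never prove this decay, and rely on three observations instead.
\begin{itemize}
\item Once the cubic terms are removed from the energy identity, any decay rate that is square integrable in time suffices. The rate $(1+t)^{-2/3}$ of free waves in $L^6$ is one.
\item Once the quadratic terms are removed from the equation, this rate follows from the $L^{6/5}\to L^6$ estimate, because a cubic term is $O((1+t)^{-4/3})$ in $L^{6/5}$.
\item The sharp scattering rate is then H\"older's inequality. In $L^2$, a quadratic term is bounded by two $L^4$ norms and is $O((1+t)^{-1})$, while a cubic term is bounded by three $L^6$ norms and is $O((1+t)^{-2})$.
\end{itemize}

Each of these devices has a history. The $L^{p'}\to L^p$ scheme is that of Strauss \cite{Strauss}, Klainerman and Ponce \cite{KP} and Shatah \cite{Shatah82}. It was combined with normal forms in three dimensions by Shatah \cite{Shatah} and, for a fluid system, by Guo \cite{Guo}. Adding a cubic correction to the energy is the modified energy method of Hunter, Ifrim, Tataru and Wong \cite{HITW}. Quartic energy estimates for Klein-Gordon type flows were obtained with paradifferential calculus by Zheng \cite{Zheng}, Hou and Yin \cite{HY}, and Huang, Ifrim and Tataru \cite{HIT}. The closest work is \cite{HY}. There such an estimate is combined with weighted Strichartz estimates and dyadic decompositions in space and frequency, giving global existence and scattering in the energy norm for scalar equations in two dimensions. What we add is the use of $L^6$ decay, which removes the weights and yields the rate, and a direct proof of the quartic estimate for the RSW system. In that proof the dangerous terms cancel by the two identities \eqref{leib} and \eqref{hom}.

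We quote only the local theory of symmetric hyperbolic systems and textbook facts: the Sobolev and Moser inequalities, the Riesz-Thorin and Mikhlin theorems, and the Fourier transforms of Bessel potentials. The second theorem of \cite{CX}, a lifespan bound for nonzero relative vorticity, does use the exact pointwise decay, and we do not reprove it.

Section 2 diagonalizes the system. Section 3 contains the local theory and the linear decay estimate. Theorem \ref{main} is proved in Section 4, using multiplier bounds that are established in the Appendix.

\section{Reformulation of the Problem}

As in \cite{CX}, put $m=2(\sqrt{1+\rho}-1)$, so that $\rho=m+m^2/4$ and $1+m/2$ is the sound speed. For $\vU=(m,\vu)$, equations \eqref{rho}, \eqref{u} become the symmetric hyperbolic system
\begin{equation}\label{sys}
\pa_t\vU=\cL\vU+\vQ,\qquad \vQ=A\vU+\tfrac12m\,(0,\vu^\perp),
\end{equation}
where
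\[
\cL\vU=-(\dv\vu,\ \nabla m+\vu^\perp),\qquad A=-\vu\cdot\nabla+\tfrac12m\cL .
\]
The condition of zero relative vorticity reads
\begin{equation}\label{con}
\curl\vu=m+\tfrac14m^2 .
\end{equation}

Define
\[
P=\tfrac12(I-i\Lambda^{-1}\cL),\qquad \vZ=P\vU,\qquad\text{so that}\quad\vU=\vZ+\overline{\vZ}.
\]
The six scalar entries of $\vZ$ and $\overline{\vZ}$ will be called \emph{components}. Those of $\vZ$, together with their space derivatives, are given the sign $\ep=1$. Those of $\overline{\vZ}$, together with their space derivatives, are given the sign $\ep=-1$. For a function $f$ of sign $\ep$ we write
\[
\cD f=(\pa_t-i\ep\Lambda)f .
\]
The letter $M$ will stand for a constant multiple of $1$, $\Lambda^{-1}$ or $\pa_j\Lambda^{-1}$. By Mikhlin's theorem these operators are bounded on $L^p$ for $1<p<\infty$. Hence, for such $p$, we have $\|\Lambda^lv\|_{L^p}\simeq\|v\|_{l,p}$, and $\|z\|_{l,p}\ls\|\vU\|_{l,p}$ for every component $z$.

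\begin{lemma}\label{diag}
If $\vU$ satisfies \eqref{sys} and \eqref{con}, then
\begin{equation}\label{LZ}
\cL\vZ=i\Lambda\vZ+\vG,\qquad \vG=\tfrac i8\Lambda^{-1}\big(m^2,\nabla^\perp(m^2)\big).
\end{equation}
For each component $z$, the function $\cD z$ is a finite sum of terms $M(af)$, where $a$ is a component and $f$ is a component or a first derivative of one. Moreover,
\begin{equation}\label{Dz}
\|\cD z\|_{l,p}\ls\|\vU\|_{l+1,p_1}\|\vU\|_{\lceil l/2\rceil,p_2},\qquad \tfrac1p=\tfrac1{p_1}+\tfrac1{p_2},\quad 1<p<\infty .
\end{equation}
\end{lemma}

\begin{proof}
From $\Delta\vu=\nabla\dv\vu+\nabla^\perp\curl\vu$ and \eqref{con} we get
\[
(\cL^2+\Lambda^2)\vU=\big(m-\curl\vu,\ \nabla^\perp(m-\curl\vu)\big)=-\tfrac14\big(m^2,\nabla^\perp(m^2)\big).
\]
Since $(\cL-i\Lambda)P=-\frac i2\Lambda^{-1}(\cL^2+\Lambda^2)$, this is \eqref{LZ}. Applying $P$ to \eqref{sys} now gives $\cD\vZ=P\vQ+\vG$. The entries of the right side are sums of terms $M(U_i\,\pa^\alpha U_j)$ with $|\alpha|\le1$. Substituting $\vU=\vZ+\overline{\vZ}$ gives the stated form. For \eqref{Dz}, use Leibniz's rule on $U_i\,\pa^\alpha U_j$ and put the factor with more derivatives in $L^{p_1}$.
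\end{proof}

\section{Local Wellposedness and Linear Decay}

We recall the standard local theory of symmetric hyperbolic systems \cite{Kato,Majda}.

\begin{theorem}\label{local}
Let $\vU_0\in H^N$ with $N\ge3$. Then \eqref{sys} has a maximal solution
\[
\vU\in C([0,T^*);H^N)\cap C^1([0,T^*);H^{N-1}),
\]
which is the only $C^1$ solution with these data. The time $T^*$ does not depend on $N$, and it is infinite if $\|\vU(t)\|_{H^3}$ stays bounded. For $T<T^*$, the map from data to solutions is defined and continuous from a neighborhood of $\vU_0$ in $H^N$ to $C([0,T];H^N)$.
\end{theorem}

By \eqref{theta}, the constraint \eqref{con} holds on $[0,T^*)$ if it holds at $t=0$.

The only dispersive information we need is the following classical estimate; see \cite{MSW,Brenner}. In two dimensions it has a quick proof.

\begin{lemma}\label{disp}
For $l\ge0$ and $t\in\R$, we have $\|e^{it\Lambda}f\|_{l,6}\ls(1+|t|)^{-2/3}\|f\|_{l+2,6/5}$.
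\end{lemma}

\begin{proof}
We may take $l=0$. For $|t|\le1$ use $W^{2,6/5}\subset H^1\subset L^6$. For $s>0$, the convolution kernel of $\Lambda^{-1}e^{-s\Lambda}$ is
\[
\frac{e^{-r}}{2\pi r},\qquad r=\sqrt{s^2+|x|^2}.
\]
This is Sommerfeld's formula, which expresses the Bessel potential $e^{-r}/(4\pi r)$ of $\R^3$ through its Fourier transform in two variables. By analytic continuation it holds for $s=\lambda-it$ with $\lambda>0$, the root being chosen with $\re r>0$. Taking the imaginary part of $r^2$ gives $\re r\,|\im r|=\lambda|t|$, so
\[
|e^{-r}/r|\le (\lambda|t|)^{-1}(\re r)\,e^{-\re r}\le(\lambda|t|)^{-1}.
\]
Thus $\Lambda^{-1}e^{(it-\lambda)\Lambda}$ has norm at most $(\lambda|t|)^{-1}$ from $L^1$ to $L^\infty$, and at most $e^{-\lambda}$ on $L^2$. By interpolation its norm from $L^{6/5}$ to $L^6$ is at most $(\lambda|t|)^{-2/3}e^{-\lambda/3}$. Integrating over $\lambda>0$, we find that $\Lambda^{-2}e^{it\Lambda}$ has norm $O(|t|^{-2/3})$ between these spaces.
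\end{proof}

\section{Global Existence and Asymptotic Behavior with Zero Relative Vorticity}

In this section $N\ge36$ is an integer, and $\vU$ is the solution given by Theorem \ref{local} for data satisfying \eqref{con}. We measure it by
\begin{gather*}
E_N(t)^2=\sum_{|\gamma|\le N}\|\pa^\gamma\vU(t)\|_{L^2}^2,\qquad
Y_N(t)=\sup_{s\le t}\,(1+s)^{2/3}\|\vU(s)\|_{N-8,6},\\
X_N(t)=\sup_{s\le t}E_N(s)+Y_N(t),\qquad \delta_N=E_N(0)+\|\vU_0\|_{N-6,6/5}.
\end{gather*}
When $N$ is fixed we abbreviate $E=E_N$ and $w(t)=\|\vU(t)\|_{N-9,6}$. Note that
\begin{equation}\label{w}
\|\vU(t)\|_{N-10,\infty}\ls w(t)\le(1+t)^{-2/3}Y_{N-1}(t).
\end{equation}

\begin{theorem}\label{global}
There is an absolute constant $\delta_*>0$ such that $T^*=\infty$ and $|m|<1$ whenever $\delta_{36}<\delta_*$. If also $\delta_N\le K$, then $X_N(t)\le C(N,K)$ for all $t\ge0$.
\end{theorem}

\begin{proof}
We use Lemmas \ref{low} and \ref{high}, which are proved next. First let $N=36$. Fix $c\in(0,1]$ so small that $X_{36}(t)\le c$ forces $\|m\|_{L^\infty}<1$ on $[0,t]$. Since $(1+t)^{-4/3}$ is integrable, \eqref{w}, \eqref{lowest} and \eqref{quartic} with $t_0=0$ give
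\[
X_{36}(t)\ls\delta_{36}+X_{36}(t)^{3/2}\qquad\text{as long as }X_{36}(t)\le c .
\]
The function $X_{36}$ is continuous and $X_{36}(0)\ls\delta_{36}$. For small $\delta_*$ it follows that $X_{36}\le C\delta_{36}\le c$ on $[0,T^*)$. Hence $T^*=\infty$.

For $N>36$ we argue by induction, with no further smallness. If $Y_{N-1}$ is bounded, then $w\ls(1+t)^{-2/3}$. Choose $t_0$ so that $Cw\le1/2$ for $t\ge t_0$, where $C$ is the constant in \eqref{quartic}. On $[0,t_0]$, the energy $E$ is bounded by \eqref{cubic}. For $t\ge t_0$ we have $E^2(t)\le3E^2(t_0)+2C\int_{t_0}^tw^2E^2$, and Gronwall's inequality bounds $E$ there too. Finally \eqref{lowest} bounds $Y_N$.
\end{proof}

Both lemmas rely on Shatah's normal form \cite{Shatah}, which we use in the following shape. For signs $\ep_1,\ep_2,\ep_3\in\{\pm1\}$, let
\begin{gather*}
\Phi(\eta,\xi)=\ep_1\jb\eta+\ep_2\jb\xi+\ep_3\jb{\eta+\xi},\\
B(a,f)(x)=\frac1{(2\pi)^4}\iint e^{ix\cdot(\eta+\xi)}\,\frac{\hat a(\eta)\hat f(\xi)}{\Phi(\eta,\xi)}\,d\eta\,d\xi .
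\end{gather*}
The function $\Phi$ never vanishes; see \eqref{phase}. By definition,
\begin{gather}
\label{leib}\pa_jB(a,f)=B(\pa_ja,f)+B(a,\pa_jf),\\
\label{hom}\ep_1B(\Lambda a,f)+\ep_2B(a,\Lambda f)+\ep_3\Lambda B(a,f)=af .
\end{gather}
If $a$ and $f$ have signs $\ep_1$ and $\ep_2$, then \eqref{hom} gives
\begin{equation}\label{nf}
(\pa_t+i\ep_3\Lambda)B(a,f)=iaf+B(\cD a,f)+B(a,\cD f).
\end{equation}
The next proposition, proved in the Appendix, says that $B$ behaves like a product.

\begin{proposition}\label{prop}
For all choices of signs, and for $1/p=1/p_1+1/p_2\le1$,
\begin{align}
\label{B1}\|B(a,f)\|_{L^p}&\ls\|a\|_{4,p_1}\|f\|_{4,p_2},\\
\label{B2}\|B(a,f)\|_{L^2}&\ls\|a\|_{6,\infty}\|f\|_{L^2},\\
\label{B3}\|B(a,bf)-bB(a,f)\|_{L^2}&\ls\|a\|_{8,\infty}\|b\|_{4,\infty}\|f\|_{H^{-1}}.
\end{align}
In addition, the usual commutator bounds hold:
\begin{equation}\label{comm}
\|[P,b]f\|_{L^2}\ls\|b\|_{4,\infty}\|f\|_{H^{-1}},\qquad \|[\Lambda,b]f\|_{L^2}\ls\|b\|_{4,\infty}\|f\|_{L^2}.
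\end{equation}
\end{proposition}

We begin with the decay of the lower order norm.

\begin{lemma}\label{low}
If $\delta_N<\infty$, then for $t<T^*$,
\begin{equation}\label{lowest}
Y_N(t)\ls\delta_N+\delta_N^2+\big(Y_{N-1}(t)+Y_{N-1}(t)^2\big)\sup_{s\le t}E(s).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $z$ be a component of $\vZ$, and write $\cD z=\sum M(af)$ as in Lemma \ref{diag}. In each term take for $\ep_1,\ep_2$ the signs of $a,f$, and take $\ep_3=-1$. Put
\[
W=i\sum MB(a,f),\qquad S=i\sum M\big(B(\cD a,f)+B(a,\cD f)\big).
\]
By \eqref{nf},
\begin{equation}\label{V}
(\pa_t-i\Lambda)(z+W)=S .
\end{equation}
We claim that, for $l\le N-6$,
\begin{align}
\label{West}\|W\|_{l,p}&\ls\|\vU\|_{l+5,p_1}\|\vU\|_{N-9,p_2},&&\tfrac1p=\tfrac1{p_1}+\tfrac1{p_2}<1,\quad p_1,p_2<\infty,\\
\label{Sest}\|S\|_{l,p}&\ls\|\vU\|_{l+6,q}\,w^2,&&(p,q)=(\tfrac65,2)\ \text{ or }\ (2,6).
\end{align}
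By \eqref{leib}, a derivative of $W$ of order at most $l$ is a sum of terms $MB(\pa^\alpha z_1,\pa^\beta z_2)$, where $z_1,z_2$ are components and $|\alpha|+|\beta|\le l+1$. The smaller of $|\alpha|,|\beta|$ is at most $(N-5)/2\le N-14$. So \eqref{West} follows from \eqref{B1}.

For $S$ the terms are the same, with $\cD$ applied to one of $z_1,z_2$. According as $\cD$ falls on the factor with fewer or with more derivatives, \eqref{B1} bounds such a term by
\[
\|\vU\|_{l+5,q}\|\cD z_j\|_{N-10,3}\qquad\text{or}\qquad \|\cD z_j\|_{l+5,r}\,w,\quad \tfrac1r=\tfrac1q+\tfrac16 .
\]
Now \eqref{Dz} with $p_2=6$ gives \eqref{Sest}.

\emph{Step 2.} These bounds and Sobolev's inequality yield
\begin{align*}
\|W(0)\|_{N-6,6/5}&\ls\|\vU_0\|_{N-1,2}\|\vU_0\|_{N-9,3}\ls\delta_N^2,\\
\|W\|_{N-8,6}&\ls\|W\|_{N-7,2}\ls\|\vU\|_{N-2,3}\,w\ls Ew,\\
\|S\|_{N-6,6/5}&\ls Ew^2 .
\end{align*}
Apply Duhamel's formula and Lemma \ref{disp} to \eqref{V}. The result is
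\[
\|z(t)\|_{N-8,6}\ls\frac{\delta_N+\delta_N^2}{(1+t)^{2/3}}+E(t)w(t)+\int_0^t\frac{E(s)w(s)^2}{(1+t-s)^{2/3}}\,ds .
\]
We conclude by \eqref{w}, the identity $\vU=2\re\vZ$, and the bound
\[
\int_0^t(1+t-s)^{-2/3}(1+s)^{-4/3}\,ds\ls(1+t)^{-2/3}.\qedhere
\]
\end{proof}

For the highest order norm, $W$ cannot be used, since it loses derivatives. We apply $B$ to the energy identity instead.

\begin{lemma}\label{high}
Let $\vU_0\in H^N$ and $0\le t_0\le t<T^*$, and assume that $\|m\|_{L^\infty}<1$ on $[0,t]$. Then, with $C=C(N)$,
\begin{gather}
\label{cubic}E(t)\le E(0)\exp\Big(C\int_0^tw\,ds\Big),\\
\label{quartic}E^2(t)\le E^2(t_0)+C(wE^2)(t_0)+C(wE^2)(t)+C\int_{t_0}^tw^2E^2\,ds .
\end{gather}
\end{lemma}

\begin{proof}
Mollifying $(\rho_0,\vu_0)$ preserves the constraint. So, by the continuous dependence in Theorem \ref{local}, we may assume that $\vU$ lies in every $H^l$.

\emph{Step 1.} Let $|\gamma|\le N$ and $\vF=\pa^\gamma\vU$. By \eqref{sys} and Leibniz's rule,
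\begin{equation}\label{F}
\pa_t\vF=\cL\vF+A\vF+\vR,
\end{equation}
where the entries of $\vR$ are linear combinations of products $\pa^\alpha U_i\,\pa^\beta U_j$ with $|\alpha|\le\lceil N/2\rceil\le N-18$ and $|\beta|\le N$. In particular $\|\vR\|_{L^2}\ls wE$. As $\cL\vF\cdot\vF=-\dv(\pa^\gamma m\,\pa^\gamma\vu)$, integration by parts gives
\[
\frac d{dt}\|\vF\|_{L^2}^2=\int\Big((\dv\vu)|\vF|^2+\pa^\gamma m\,\nabla m\cdot\pa^\gamma\vu+2\vR\cdot\vF\Big)dx .
\]
This proves \eqref{cubic}. After substituting $\vU=\vZ+\overline{\vZ}$, it also shows that $\frac d{dt}E^2$ is a fixed linear combination of integrals $\int afg\,dx$. Here $a,f,g$ are derivatives of components, of orders at most $N-18$, $N$, $N$, respectively. By Sobolev's inequality and \eqref{Dz},
\begin{equation}\label{a}
\|a\|_{8,\infty}+\|\Lambda a\|_{6,\infty}\ls w,\qquad\|\cD a\|_{6,\infty}\ls w^2,\qquad\|f\|_{L^2}+\|g\|_{L^2}\ls E .
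\end{equation}

\emph{Step 2.} We identify the part of $\cD f$ and $\cD g$ that loses a derivative. Since $P$ commutes with $\pa_j$ and $\cL$,
\[
[P,A]\vF=-\sum_j[P,u_j]\pa_j\vF+\tfrac12[P,m]\cL\vF,
\]
and this is $O(wE)$ in $L^2$ by \eqref{comm}. Applying $P$ to \eqref{F}, we therefore get
\[
(\pa_t+\vu\cdot\nabla)\pa^\gamma\vZ=(1+\tfrac12m)\cL\pa^\gamma\vZ+O_{L^2}(wE).
\]
By \eqref{LZ} we may replace $\cL$ with $i\Lambda$ here, because $|m|<1$ and $\|\vG\|_{H^N}\ls\|m^2\|_{H^N}\ls wE$. Taking conjugates as well, we see that each derivative $f$ of a component, of order at most $N$ and sign $\ep$, satisfies
\begin{equation}\label{Df}
\cD f=-\vu\cdot\nabla f+\tfrac i2\ep\,m\Lambda f+O_{L^2}(wE).
\end{equation}

\emph{Step 3.} Fix one of the integrals $\int afg$, and let $\ep_1,\ep_2,\ep_3$ be the signs of $a,f,g$. Write $\equiv$ for equality up to $O(w^2E^2)$. By \eqref{B2} and \eqref{a}, $\int B(a,f)g=O(wE^2)$. Hence \eqref{quartic} will follow by integration in time once we show that
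\begin{equation}\label{goal}
\frac d{dt}\int B(a,f)g\equiv i\int afg .
\end{equation}
From \eqref{nf} and the symmetry of $\Lambda$,
\[
\frac d{dt}\int B(a,f)g=i\int afg+\int B(\cD a,f)g+\int\big(B(a,\cD f)g+B(a,f)\cD g\big).
\]
By \eqref{B2}, \eqref{a} and \eqref{Df}, the right side is $\equiv i\int afg-I_1+\frac i2I_2$, where
\begin{align*}
I_1&=\sum_j\int\big(B(a,u_j\pa_jf)\,g+B(a,f)\,u_j\pa_jg\big),\\
I_2&=\int\big(\ep_2B(a,m\Lambda f)\,g+\ep_3B(a,f)\,m\Lambda g\big).
\end{align*}
In the first term of each line, take $u_j$ or $m$ out of $B$ by \eqref{B3}. In the second term, move $\pa_j$ or $\Lambda$ off $g$, and commute it past $u_j$ or $m$, using \eqref{comm} in the case of $\Lambda$. All these commutators contribute $O(w^2E^2)$. What remains is evaluated by \eqref{leib} and \eqref{hom}:
\begin{align*}
I_1&\equiv\sum_j\int u_j\big(B(a,\pa_jf)-\pa_jB(a,f)\big)g=-\sum_j\int u_jB(\pa_ja,f)\,g,\\
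I_2&\equiv\int m\big(\ep_2B(a,\Lambda f)+\ep_3\Lambda B(a,f)\big)g=\int m\big(af-\ep_1B(\Lambda a,f)\big)g .
\end{align*}
No derivative falls on $f$ or $g$ any more. So $I_1\equiv I_2\equiv0$ by \eqref{B2} and \eqref{a}, and \eqref{goal} is proved.
\end{proof}

The asymptotic behavior can be read off from \eqref{V}.

\begin{theorem}\label{asym}
Let $\delta_{36}<\delta_*$ and $\delta_N\le K$. Then there are $\vU_0^+\in H^{N-14}$ and $\vU_1^+\in H^{N-15}$ such that $\vU^+(t)=\cos(t\Lambda)\vU_0^++\Lambda^{-1}\sin(t\Lambda)\vU_1^+$ satisfies
\[
\|\vU(t)-\vU^+(t)\|_{H^{N-14}}+\|\pa_t\vU(t)-\pa_t\vU^+(t)\|_{H^{N-15}}\le C(N,K)(1+t)^{-1}.
\]
\end{theorem}

\begin{proof}
Here constants may depend on $K$. By Theorem \ref{global} and H\"older's inequality,
\[
\|\vU\|_{N-8,6}\ls(1+t)^{-2/3},\qquad \|\vU\|_{N-8,4}\ls\|\vU\|_{N-8,2}^{1/4}\|\vU\|_{N-8,6}^{3/4}\ls(1+t)^{-1/2}.
\]
Let $z$ be a component of $\vZ$. Use \eqref{Dz} and \eqref{West} with $p_1=p_2=4$, and \eqref{Sest} with $q=6$, to get
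\[
\|\cD z\|_{H^{N-15}}+\|W\|_{H^{N-14}}\ls(1+t)^{-1},\qquad\|S\|_{H^{N-14}}\ls(1+t)^{-2}.
\]
We may thus define $z^+=z(0)+W(0)+\int_0^\infty e^{-is\Lambda}S(s)\,ds\in H^{N-14}$. By \eqref{V},
\[
z(t)-e^{it\Lambda}z^+=-W(t)-\int_t^\infty e^{i(t-s)\Lambda}S(s)\,ds,
\]
which is $O((1+t)^{-1})$ in $H^{N-14}$. The time derivative of the left side equals $i\Lambda(z-e^{it\Lambda}z^+)+\cD z$, so it is $O((1+t)^{-1})$ in $H^{N-15}$. Collect the three functions $z^+$ into a vector $\vZ^+$, and take $\vU^+=2\re(e^{it\Lambda}\vZ^+)$. That is, $\vU_0^+=2\re\vZ^+$ and $\vU_1^+=-2\Lambda\im\vZ^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\jb x^{-1}\in L^3(\R^2)$, the norms of $\Lambda^{k+2}\vu_0$ in $L^2$ and $L^{6/5}$ are at most $C\delta$, with $C$ absolute. For $\sigma>0$ the operator $\Lambda^{-\sigma}$ is convolution with a probability density. Hence, for all integers $36\le N\le k+1$,
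\[
\|(\rho_0,\vu_0)\|_{N,2}+\|(\rho_0,\vu_0)\|_{N,6/5}\le C_N\delta,
\]
with $C_N$ independent of $k$. In particular $|\rho_0|\le1/2$ if $\delta_0$ is small. Write $m_0=\rho_0\psi(\rho_0)$, where $\psi(\rho)=2/(1+\sqrt{1+\rho})$. Moser's inequality bounds $m_0$ in $H^N$. Leibniz's rule bounds it in $W^{N-6,6/5}$, since $\psi(\rho_0)$ is bounded in $W^{N-2,\infty}$. Thus $\delta_N\le C_N'\delta$.

Choose $\delta_0$ so small that also $C_{36}'\delta_0\le\delta_*$, and apply Theorems \ref{global} and \ref{asym} with $N=\lfloor k\rfloor+1$. Because $|m|<1$, the pair $(m+m^2/4,\vu)$ is a classical solution for $t\ge0$, and it is unique by Theorem \ref{local}. Because $N-14>k-15$, the velocity part of $\vU^+$ has the required properties. Existence for negative times follows from the symmetry $(t,x_2,u_1)\mapsto(-t,-x_2,-u_1)$, which preserves the equations and the constraint.
\end{proof}

\section{Appendix: Proof of Proposition \ref{prop}}

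By mollification we may assume that all the functions lie in every $H^l$. For a positive weight $\mu$, let $\Sigma(\mu)$ be the set of smooth symbols whose derivatives of order at most three are $O(\mu)$. Then $\Sigma(\mu_1)\Sigma(\mu_2)\subset\Sigma(\mu_1\mu_2)$, and $\jb\xi^r\in\Sigma(\jb\xi^r)$ for every real $r$. The multilinear operator with symbol $\sigma$ is defined in the same way as $B$, whose symbol is $1/\Phi$.

\begin{lemma}\label{mult}
Let $\nu\in\{1,2\}$, let $r_j\ge0$ be even integers, and let $T$ be the operator with symbol $\sigma(\eta_1,\dots,\eta_\nu,\xi)\in\Sigma\big(\prod_j\jb{\eta_j}^{r_j-2}\big)$. Then
\[
\|T(a_1,\dots,a_\nu,f)\|_{L^2}\ls\|f\|_{L^2}\prod_j\|a_j\|_{r_j,\infty}.
\]
If $\nu=2$ and $\sigma$ does not depend on $\xi$, then the bilinear operator with symbol $\sigma(\eta_1,\eta_2)$ is bounded from $W^{r_1,p_1}\times W^{r_2,p_2}$ to $L^p$, where $1/p=1/p_1+1/p_2\le1$.
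\end{lemma}

\begin{proof}
Since $\Lambda^{r_j}$ is a differential operator, we can replace $a_j$ with $\Lambda^{r_j}a_j$ and assume $r_j=0$. Then $\sigma(\cdot,\xi)$ is bounded in $H^3(\R^{2\nu})$, uniformly in $\xi$. Its inverse Fourier transform $\kappa(y,\xi)$ therefore satisfies $\int\jb y^6|\kappa(y,\xi)|^2dy\ls1$, and
\[
T(a_1,\dots,a_\nu,f)(x)=\int_{\R^{2\nu}}\prod_ja_j(x-y_j)\,\big(\kappa(y,D)f\big)(x)\,dy,
\]
where $\kappa(y,D)$ is the Fourier multiplier with symbol $\kappa(y,\cdot)$. As $\jb y^{-3}\in L^2(\R^{2\nu})$, the Cauchy-Schwarz inequality and Plancherel's theorem give
\[
\int\|\kappa(y,D)f\|_{L^2}\,dy\ls\Big(\iint\jb y^6|\kappa(y,\xi)|^2|\hat f(\xi)|^2\,dy\,d\xi\Big)^{1/2}\ls\|f\|_{L^2}.
\]
This proves the first claim. In the second case $\kappa=\kappa(y)\in L^1(\R^4)$. The operator is then $\int\kappa(y)a_1(x-y_1)a_2(x-y_2)\,dy$, and H\"older's inequality applies.
\end{proof}

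It remains to check the symbols.

\emph{Step 1.} We start from the well known bound (cf. \cite{Shatah,IP})
\begin{equation}\label{phase}
|\Phi|\ge\frac1{2\mu},\qquad\mu=\min(\jb\eta,\jb\xi).
\end{equation}
It is clear if the three signs agree. Otherwise $\pm\Phi=\jb{\xi_1}+\jb{\xi_2}-\jb{\xi_3}$, where $(\xi_1,\xi_2,\xi_3)$ is a permutation of $(\eta,\xi,-\eta-\xi)$. Since $\jb\cdot$ is $1$-Lipschitz, this expression is at least $\jb{\xi_j}-|\xi_j|\ge1/(2\jb{\xi_j})$ for $j=1,2$. If $\xi_3$ is the shortest of the three vectors, it is at least $1$. This proves \eqref{phase}.

All derivatives of $\Phi$ of positive order are bounded, so
\begin{equation}\label{inv}
\Phi^{-1}\in\Sigma(\mu^4),\qquad\Phi^{-2}\in\Sigma(\mu^5).
\end{equation}
As $\mu^4\le\jb\eta^2\jb\xi^2$ and $\mu^4\le\jb\eta^4$, the two parts of Lemma \ref{mult} give \eqref{B1} and \eqref{B2}.

\emph{Step 2.} Let $\omega=(\eta+\xi)/\jb{\eta+\xi}\in\Sigma(1)$. Then
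\[
\ep_2\jb\xi\nabla_\xi\Phi=\xi+\ep_2\ep_3\jb\xi\omega=\ep_3\big(\Phi-\ep_1\jb\eta\big)\omega-\eta .
\]
Multiplying by $\Phi^{-2}$ and using \eqref{inv}, we obtain $\nabla_\xi\Phi^{-1}\in\Sigma(\jb\eta^6\jb\xi^{-1})$. The operator $(a,b,f)\mapsto B(a,b\Lambda f)-bB(a,\Lambda f)$ has the symbol
\[
\jb\xi\big(\Phi^{-1}(\eta,\xi+\zeta)-\Phi^{-1}(\eta,\xi)\big)=\int_0^1\jb\xi\,\zeta\cdot(\nabla_\xi\Phi^{-1})(\eta,\xi+\tau\zeta)\,d\tau,
\]
where $\zeta$ is the frequency of $b$. Since $\jb\xi\ls\jb\zeta\jb{\xi+\tau\zeta}$, this symbol belongs to $\Sigma(\jb\eta^6\jb\zeta^2)$, and Lemma \ref{mult} gives \eqref{B3}.

The gradient of the symbol $P(\xi)$ of $P$ belongs to $\Sigma(\jb\xi^{-1})$. In the same way, then, the symbols $\jb\xi(P(\xi+\zeta)-P(\xi))$ of $[P,b]\Lambda$ and $\jb{\xi+\zeta}-\jb\xi$ of $[\Lambda,b]$ belong to $\Sigma(\jb\zeta^2)$. Lemma \ref{mult} gives \eqref{comm}. \qed

\begin{thebibliography}{99}

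\bibitem{Brenner}
P.~Brenner, \emph{On scattering and everywhere defined scattering operators for nonlinear Klein-Gordon equations}, J. Differential Equations \textbf{56} (1985), 310--344.

\bibitem{CX}
B.~Cheng and C.~Xie, \emph{On the classical solutions of two dimensional inviscid rotating shallow water system}, arXiv:0906.4797.

\bibitem{DFX}
J.-M. Delort, D.~Fang, and R.~Xue, \emph{Global existence of small solutions for quadratic quasilinear Klein-Gordon systems in two space dimensions}, J. Funct. Anal. \textbf{211} (2004), 288--323.

\bibitem{Georgiev}
V.~Georgiev, \emph{Decay estimates for the Klein-Gordon equation}, Comm. Partial Differential Equations \textbf{17} (1992), 1111--1139.

\bibitem{Guo}
Y.~Guo, \emph{Smooth irrotational flows in the large to the Euler-Poisson system in $\R^{3+1}$}, Comm. Math. Phys. \textbf{195} (1998), 249--265.

\bibitem{HY}
F.~Hou and H.~Yin, \emph{Long time solutions of quasilinear Klein-Gordon equations with small weakly decaying initial data}, arXiv:2302.10384.

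\bibitem{HIT}
H.~Huang, M.~Ifrim, and D.~Tataru, \emph{Enhanced lifespan bounds for 1D quasilinear Klein-Gordon flows}, arXiv:2602.08055.

\bibitem{HITW}
J.~K. Hunter, M.~Ifrim, D.~Tataru, and T.~K. Wong, \emph{Long time solutions for a Burgers-Hilbert equation via a modified energy method}, Proc. Amer. Math. Soc. \textbf{143} (2015), 3407--3412.

\bibitem{IP}
A.~D. Ionescu and B.~Pausader, \emph{The Euler-Poisson system in 2D: global stability of the constant equilibrium solution}, Int. Math. Res. Not. (2013), 761--826; arXiv:1110.0798.

\bibitem{KOS}
S.~Katayama, T.~Ozawa, and H.~Sunagawa, \emph{A note on the null condition for quadratic nonlinear Klein-Gordon systems in two space dimensions}, Comm. Pure Appl. Math. \textbf{65} (2012), 1285--1302; arXiv:1105.1952.

\bibitem{Kato}
T.~Kato, \emph{The Cauchy problem for quasi-linear symmetric hyperbolic systems}, Arch. Rational Mech. Anal. \textbf{58} (1975), 181--205.

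\bibitem{Klainerman}
S.~Klainerman, \emph{Global existence of small amplitude solutions to nonlinear Klein-Gordon equations in four space-time dimensions}, Comm. Pure Appl. Math. \textbf{38} (1985), 631--641.

\bibitem{KP}
S.~Klainerman and G.~Ponce, \emph{Global, small amplitude solutions to nonlinear evolution equations}, Comm. Pure Appl. Math. \textbf{36} (1983), 133--141.

\bibitem{Kosecki}
R.~Kosecki, \emph{The unit condition and global existence for a class of nonlinear Klein-Gordon equations}, J. Differential Equations \textbf{100} (1992), 257--268.

\bibitem{LW}
D.~Li and Y.~Wu, \emph{The Cauchy problem for the two dimensional Euler-Poisson system}, J. Eur. Math. Soc. \textbf{16} (2014), 2211--2266; arXiv:1109.5980.

\bibitem{Majda}
A.~Majda, \emph{Compressible fluid flow and systems of conservation laws in several space variables}, Applied Mathematical Sciences, vol.~53, Springer-Verlag, New York, 1984.

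\bibitem{MSW}
B.~Marshall, W.~Strauss, and S.~Wainger, \emph{$L^p$--$L^q$ estimates for the Klein-Gordon equation}, J. Math. Pures Appl. \textbf{59} (1980), 417--440.

\bibitem{OTT}
T.~Ozawa, K.~Tsutaya, and Y.~Tsutsumi, \emph{Global existence and asymptotic behavior of solutions for the Klein-Gordon equations with quadratic nonlinearity in two space dimensions}, Math. Z. \textbf{222} (1996), 341--362.

\bibitem{Pedlosky}
J.~Pedlosky, \emph{Geophysical fluid dynamics}, Springer-Verlag, Berlin, 1992.

\bibitem{Shatah82}
J.~Shatah, \emph{Global existence of small solutions to nonlinear evolution equations}, J. Differential Equations \textbf{46} (1982), 409--425.

\bibitem{Shatah}
J.~Shatah, \emph{Normal forms and quadratic nonlinear Klein-Gordon equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 685--696.

\bibitem{ST}
J.~C.~H. Simon and E.~Taflin, \emph{The Cauchy problem for nonlinear Klein-Gordon equations}, Comm. Math. Phys. \textbf{152} (1993), 433--478.

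\bibitem{Strauss}
W.~A. Strauss, \emph{Nonlinear scattering theory at low energy}, J. Funct. Anal. \textbf{41} (1981), 110--133.

\bibitem{Zheng}
F.~Zheng, \emph{Long-term regularity of the periodic Euler-Poisson system for electrons in 2D}, Comm. Math. Phys. \textbf{366} (2019), 1135--1172; arXiv:1802.04369.

\end{thebibliography}
\end{document}
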